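\documentclass[12pt]{article}
\title{Solvable groups of finite dp-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-star}{Theorem}
\newtheorem*{corollary-star}{Corollary}
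\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\maketitle

\begin{abstract}
We extend Zilber's field theorem and the Zilber--Nesin theorem from groups of finite Morley rank to groups of finite dp-rank. We show that a solvable group $G$ of finite dp-rank is nilpotent-by-abelian-by-finite. If $G$ is not nilpotent-by-finite, then $G$ interprets an infinite field, with one kind of exception, which does occur: the field may be of $p$-adic type and appear only in the Shelah expansion of a saturated model.
\end{abstract}

\section{Introduction}

A structure is dp-finite if it has finite dp-rank; Section~\ref{S:pre} recalls the definition. Structures of finite Morley rank, o-minimal structures, $p$-adic fields and algebraically closed valued fields are all dp-finite. Johnson classified dp-finite fields \cite{Joh}, and d'Elb\'ee, Halevi and Johnson classified dp-minimal integral domains \cite{dHJ}. Work on groups has concentrated on the abelian case \cite{HP} and on the dp-minimal case \cite{Sto,Wag24}.

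The theory of groups of finite Morley rank rests on two theorems about a connected solvable group: it interprets an infinite field unless it is nilpotent (Zilber \cite{Zil}), and its derived subgroup is nilpotent (Zilber and Nesin; see \cite{Nes} and \cite[Chapter~3]{Poi}). The method has been carried over to o-minimal structures \cite{PPS,Edm} and to finite-dimensional theories \cite{Wag20,Del}. It starts from a minimal invariant subgroup, which is found using a dimension that drops on subgroups of infinite index. Dp-rank is not such a dimension, and minimal subgroups need not exist. For instance, let $(\Oo,\mm)$ be the valuation ring of a model of ACVF and let $0\ne t\in\mm$. Then $\Oo/t\Oo$ has no minimal infinite definable subgroup invariant under $1+\mm$. To our knowledge, it has remained open whether either theorem holds for dp-finite groups.

We settle both questions. Following \cite{dHJ}, call an infinite field \emph{$p$CF-like} if it has a henselian valuation with finite residue field.

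\begin{theorem-star}
Let $G$ be a solvable dp-finite group, possibly with extra structure. Then $G$ has a definable subgroup of finite index whose derived subgroup is nilpotent. Moreover, at least one of the following holds:
\begin{enumerate}
\item $G$ has a definable nilpotent subgroup of finite index whose derived subgroup has finite exponent.
\item $G$ interprets an infinite field.
\item The Shelah expansion of a sufficiently saturated elementary extension of $G$ interprets a $p$CF-like field.
\end{enumerate}
\end{theorem-star}

The first assertion is Theorem~\ref{T:malcev} and the second is Theorem~\ref{T:main}. Two examples show that (3) cannot be dropped and that (1) cannot be replaced by ``$G$ is abelian-by-finite''.

\begin{example}\label{E:padic}
Let $G$ be a non-principal ultraproduct of the groups $(\Zz/p^m\Zz)\rtimes(\Zz/p^m\Zz)^\times$, for a fixed prime $p$. It is interpretable in an ultrapower of $\Qq_p$, so it is dp-finite. It contains $\Zz[1/\ell]\rtimes\langle\ell\rangle$ for any prime $\ell\neq p$, so it is not nilpotent-by-finite. An infinite field interpretable in $G$ would be pseudofinite, which contradicts NIP \cite{Dur}. Thus only (3) holds. A $p$-adic structure in which a field appears only in the Shelah expansion was found earlier by Walsberg \cite{Wal}.
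\end{example}

\begin{example}
Baudisch's group \cite{Bau} has finite Morley rank, nilpotency class $2$ and prime exponent. It is not abelian-by-finite and it interprets no infinite field. Only (1) holds.
\end{example}

We also obtain analogues of the Lie--Kolchin theorem and of Mal'cev's theorem on solvable linear groups:

\begin{theorem-star}[Theorem~\ref{T:kolchin}]
In a sufficiently saturated dp-finite structure, let a definable solvable group $G$ act definably on an abelian group $A$. Then some definable subgroup $G_1$ of finite index preserves a finite series of definable subgroups of $A$ on whose factors $G_1'$ acts trivially.
\end{theorem-star}

\begin{corollary-star}[Corollary~\ref{C:subgroups}]
Every solvable subgroup of a dp-finite group, definable or not, is nilpotent-by-abelian-by-finite.
\end{corollary-star}

\subsection{Sketch of the proof}

We take our strategy from \cite{dHJ}. There, a ring of multipliers that is only $\vee$-definable is shown to be externally definable, as is every prime ideal. It is then studied in the Shelah expansion, where dp-rank is unchanged, by passing back and forth between Shelah expansions and elementary extensions. Genuine definability is recovered at the end, with $p$CF-like fields treated separately.

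We apply this to the $\vee$-definable ring $R=\Zz[H]$, where $H$ is an abelian group acting on an abelian group $A$. In place of minimal subgroups of $A$, we use prime ideals of $R$ that are annihilators of external elements of $A$.

\begin{itemize}
\item In Section~\ref{S:fields} we show that suitable such primes $\pp$ give fields $\Frac(R/\pp)$ in the Shelah expansion.
\item In Section~\ref{S:tools} we collect tools on nilpotent endomorphisms, field automorphisms and bi-additive maps.
\item In Section~\ref{S:triangular} we show that a group normalizing $H$ acts on $R/\pp$ through a finite quotient, up to finite index, when $\pp$ is minimal over $\Ann(A)$. This gives the first assertion of the theorem.
\item In Section~\ref{S:main} we remove the external parameters. Unless the field is $p$CF-like, it contains roots of unity of arbitrarily large prime order $\ell$ after adjoining $\sqrt{-1}$. Intersecting a subgroup with its $\ell$ translates gives an invariant subgroup, which by Baldwin--Saxl is definable \emph{uniformly in $\ell$}. The resulting rings of multipliers have arbitrarily large residue fields.
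\end{itemize}

\section{Preliminaries}\label{S:pre}

\subsection{Notation}

Our reference for NIP is \cite{Sim}. ``Definable'' means definable with parameters in $M^{\mathrm{eq}}$. Group actions are definable and by automorphisms, series are finite, and rings have an identity. We write $[g,h]=ghg^{-1}h^{-1}$.

An \emph{ict-pattern} of depth $m$ in a definable set $X$ is an array of formulas $\varphi_i(x,b_{i,j})$, for $i<m$ and $j<\omega$, with the following property: for every $\eta:m\to\omega$, some $x\in X$ in an elementary extension satisfies $\varphi_i(x,b_{i,j})$ exactly when $j=\eta(i)$. The dp-rank $\dpr(X)$ is the supremum of the depths of such patterns.

\textbf{Throughout, $M$ is a dp-finite structure and $\Mm$ is a sufficiently saturated dp-finite structure.} By the next fact, every set definable in them has finite dp-rank.

\begin{fact}[{\cite{KOU}, \cite[Section~4.2]{Sim}}]\label{F:rank}
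We have $\dpr(X)>0$ if and only if $X$ is infinite, and $\dpr(X\times Y)=\dpr(X)+\dpr(Y)$. Definable maps do not raise dp-rank. In $\Mm$, neither do definable relations taking each point to a finite set.
\end{fact}

The \emph{Shelah expansion} $M^{\Sh}$ is obtained by naming all externally definable sets.

\begin{fact}[{\cite[Section~3.3]{Sim}, \cite[Fact~3.1]{dHJ}}]\label{F:shelah}
The sets definable in $M^{\Sh}$ are the externally definable sets of $M$. A set definable in $M$ has the same dp-rank in $M$ and in $M^{\Sh}$.
\end{fact}

\subsection{NIP groups and rings}

\begin{fact}\label{F:groups}
Let $G$ be a definable group in an NIP structure.
\begin{enumerate}
\item (Baldwin--Saxl \cite{BS}) For each definable family of subgroups there is $k$ such that any finite intersection of members of the family is an intersection of at most $k$ of them. In particular, if the members have bounded finite index, then the intersection of all of them is definable and has finite index.
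\item (\cite[Section~4]{CPS}) An externally definable subgroup of finite index in $G$ is definable.
\end{enumerate}
\end{fact}

In $\Mm$, we write $G^0$ for the intersection of the definable subgroups of finite index in $G$. By (1) it is type-definable. Also by (1), if $G$ is $\emptyset$-definable then each such subgroup contains a $\emptyset$-definable normal one.

\begin{lemma}\label{L:derived}
Let $G$ be a definable group in $M$.
\begin{enumerate}
\item If $G^{(d)}=1$ and $d\geq1$, then $G^{(d-1)}$ lies in a definable abelian normal subgroup. Hence a solvable $G$ has a series of definable normal subgroups with abelian factors.
\item If $F$ is a finite normal subgroup and $(G/F)^{(d)}=1$, then $G_1^{(d)}=1$ for some definable $G_1$ of finite index in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $G^{(d-1)}$ is generated by a definable set, so its centralizer is definable. Take the center of this centralizer.

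(2) Use induction on $d$, the case $d=0$ being trivial. By (1), choose a definable normal $L\geq F$ such that $L/F$ is abelian and $(G/L)^{(d-1)}=1$. Centralizers in $L$ have index at most $|F|$, so $L/Z(L)$ is finite by Baldwin--Saxl. Apply the induction hypothesis to $G/Z(L)$.
\end{proof}

The next lemma is the version for sums of \cite[Proposition~4.5]{CKS}.

\begin{lemma}\label{L:breadth}
Let $A$ be an abelian group of dp-rank at most $n$. In any finite sum of definable subgroups of $A$, some sum of at most $n$ of the terms has finite index.
\end{lemma}

\begin{proof}
It suffices to shorten a sum $B_0+\dots+B_n$. Let $C_i=\sum_{j\ne i}B_j$. If every $C_i$ has infinite index in the whole sum, choose $b_{i,j}\in B_i$, for $j<\omega$, distinct modulo $C_i$. The elements $\sum_i b_{i,\eta(i)}$ show that the formulas $x\in b_{i,j}+C_i$ form an ict-pattern of depth $n+1$.
\end{proof}

\begin{fact}[{\cite[Proposition~2.1]{dH}}]\label{F:semilocal}
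An NIP commutative ring has finitely many maximal ideals.
\end{fact}

Consequently, the quotient of such a ring by its Jacobson radical is a finite product of interpretable fields.

\subsection{Dp-finite fields}

\begin{fact}\label{F:fields}
Let $K$ be an infinite field.
\begin{enumerate}
\item (\cite{KSW}) If $K$ is NIP of characteristic $p>0$, then $K$ contains $\Ff_p^{\mathrm{alg}}$.
\item (\cite{Joh}) If $K$ is dp-finite, then $K$ is algebraically closed, is real closed, or has a non-trivial henselian valuation.
\item (\cite{Jah}) A henselian valuation on $K$ whose residue field is not separably closed is definable in $K^{\Sh}$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{L:roots}
Let $K$ be an infinite dp-finite field which is not $p$CF-like. Then $K(\sqrt{-1})$ contains a primitive $\ell$th root of unity for all but finitely many primes $\ell$.
\end{lemma}

\begin{proof}
Let $k$ be the residue field of the canonical henselian valuation of $K$. Either $k$ is separably closed or $k$ has no non-trivial henselian valuation \cite[Section~4.4]{EP}. If $k$ is not separably closed, it is dp-finite by Facts~\ref{F:fields}(3) and~\ref{F:shelah}. It is infinite by assumption, so it is real closed by Fact~\ref{F:fields}(2). In either case $K(\sqrt{-1})$ is henselian with separably closed residue field, and Hensel's lemma applies.
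\end{proof}

\section{Constructing fields}\label{S:fields}

Let $H$ be a definable abelian group in $M$, acting on a definable abelian group $A$. Fix $n\geq1$ with $\dpr(A)\leq n$. Let $R=\Zz[H]$, and let $R_k$ be the set of sums of at most $k$ terms $\pm h$ with $h\in H$. Each $R_k$ is definable. So are addition, multiplication and the action on $A$, when restricted to $R_k$. We keep this notation whenever $H$ and $A$ are given.

\begin{definition}
A prime ideal $\pp$ of $R$ is \emph{associated} if $\pp=\Ann_R(c)$ for some $c\in A(M')$ and some $M'\succ M$. It is \emph{good} if it is associated, it contains $\Ann(a)$ for some $a\in A=A(M)$, and $H$ has infinite image in $R/\pp$.
\end{definition}

If $\pp$ is associated, then every $\pp\cap R_k$ is externally definable. By compactness, a prime $\pp$ is associated if and only if
\begin{equation}\label{eq:ass}
\text{for all finite $F\subseteq\pp$ and all $s\notin\pp$, there is $a\in A$ with $Fa=0$ and $sa\neq0$.}
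\end{equation}

\begin{lemma}\label{L:primes}
\begin{enumerate}
\item If $X\subseteq A$, then every prime minimal over $\Ann(X)$ is associated.
\item The union of a chain of associated primes is an associated prime.
\item An antichain of associated primes $\pp$ with $R/\pp$ infinite has at most $n$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J=\Ann(X)$, let $\pp$ be minimal over $J$, and let $F,s$ be as in \eqref{eq:ass}. The set $F$ generates a nilpotent ideal of the non-zero ring $(R/J)_\pp$. So there is $r\in R$ such that $r\neq0$ and $Fr=0$ in that ring. After multiplying $r$ by an element outside $\pp$, we have $Fr\subseteq J$ and $sr\notin J$. Choose $x\in X$ with $srx\ne0$, and take $a=rx$.

(2) This follows from \eqref{eq:ass}.

(3) Suppose $\pp_0,\dots,\pp_n$ is such an antichain, with $\pp_i=\Ann_R(c_i)$ and all $c_i$ in one elementary extension. Choose $r_i\in\bigcap_{j\neq i}\pp_j\setminus\pp_i$. Choose $s_{i,j}\in R$, for $j<\omega$, distinct modulo $\pp_i$. The element $x=\sum_i s_{i,\eta(i)}c_i$ satisfies $r_ix=r_is_{i,j}c_i$ exactly when $j=\eta(i)$. This is an ict-pattern of depth $n+1$ in $A$.
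\end{proof}

Write $K_\pp=\Frac(R/\pp)$. The rank computation in the next proof is a standard device for fields; compare \cite[Section~7]{HP}.

\begin{proposition}\label{P:field}
Let $\pp$ be a good prime.
\begin{enumerate}
\item There is $k$ such that any finitely many elements of $K_\pp$ can be written as $y_1/t,\dots,y_m/t$ with $y_i\in R_k$ and $t\in R_k\setminus\pp$.
\item The infinite field $K_\pp$ is interpretable in $M^{\Sh}$.
\item If every $\pp\cap R_j$ is definable in $M$, then $K_\pp$ is interpretable in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Work in $M^{\Sh}$, where the image $X_j$ of $R_j$ in $R/\pp$ is definable. Choose $a\in A$ with $\Ann(a)\subseteq\pp$. Then $ra\mapsto r+\pp$ is a definable surjection $R_ja\to X_j$, so $\dpr(X_j)\leq n$ by Fact~\ref{F:shelah}. Fix $j$ for which $d=\dpr(X_j)$ is maximal. Since $X_1$ is infinite, $d\geq1$.

Consider elements $u_1/v,\dots,u_m/v$ of $K_\pp$, with $u_i,v\in R/\pp$. For large $l$, the rule
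\[
(x,x_1,\dots,x_m)\longmapsto(u_ix-vx_i)_{1\leq i\leq m}
\]
defines a map $X_j^{m+1}\to X_l^m$. It is not injective, because $(m+1)d>md$. Subtracting two points of a fiber gives a non-zero tuple $(t,y_1,\dots,y_m)$ from $X_{2j}$ with $u_it=vy_i$. As $v\ne0$, we have $t\neq0$. This proves (1), with $k=2j$.

Thus $K_\pp$ is a quotient of $R_k\times(R_k\setminus\pp)$. Equality and the field operations are expressed by the membership in $\pp$ of finitely many fixed polynomial expressions. This gives (2) and (3).
\end{proof}

\section{Tools}\label{S:tools}

\subsection{Nilpotent families of endomorphisms}

The next argument is the one used for commutative nil semigroups in \cite[Section~3.2]{dDT}.

\begin{lemma}\label{L:nil}
Let $U$ be a set of commuting endomorphisms of $A$, contained in a definable family. Suppose $u^e=0$ for all $u\in U$. Then there is $m$ such that every product of $m$ elements of $U$ is zero.
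\end{lemma}

\begin{proof}
First let $e=2$. Suppose $u_1\cdots u_ma\ne0$. Then $\prod_{j\ne i}u_j\cdot a$ lies in $\ker u_j$ exactly when $j\ne i$. So $\bigcap_j\ker u_j$ is not the intersection of fewer of the kernels, and Baldwin--Saxl bounds $m$.

In general we may take $e$ to be a power of $2$ and use induction. For some $m$, all products of $m$ squares of elements of $U$ vanish. The products of $m$ elements of $U$ therefore have square zero, and the case $e=2$ applies to them.
\end{proof}

\begin{corollary}\label{C:series}
In $\Mm$, let $G$ be a definable group and let $(u_{g,x})_{g\in G,\,x\in X}$ be a definable family of endomorphisms of $A$. Suppose the $u_{g,x}$ with $g\in G^0$ commute, and each of them kills each element of $A$ after finitely many applications. Then there are $m$ and a definable normal subgroup $G_1$ of finite index such that every product of $m$ of the $u_{g,x}$ with $g\in G_1$ is zero.
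\end{corollary}

\begin{proof}
By compactness, there is one $e$ such that $u_{g,x}^e=0$ for all $g\in G^0$ and $x\in X$. Lemma~\ref{L:nil} gives the conclusion with $G^0$ in place of $G_1$, and compactness gives $G_1$.
\end{proof}

\begin{remark}\label{R:series}
Suppose $U$ is a definable family of endomorphisms of $A$ in which all products of length $m$ vanish. Let $A_j$ be the subgroup killed by all products of length $j$. Then $0=A_0\leq\dots\leq A_m=A$ is a definable series, and $UA_{j+1}\subseteq A_j$. The series is preserved by any automorphism of $A$ that normalizes $U$.
\end{remark}

\subsection{Automorphisms of fields}

\begin{lemma}\label{L:aut}
Let $K$ be an infinite field definable in $M$. Every definable family of automorphisms of $K$ is finite.
\end{lemma}

\begin{proof}
Otherwise, after passing to an elementary extension, there are more than $2^{\aleph_0}$ definable automorphisms. The field $K_0$ of absolute algebraic elements of $K$ is countable and invariant. It is infinite by Fact~\ref{F:fields}(1). Let $d=\dpr(K)$. By pigeonhole, there are $d+1$ distinct definable automorphisms fixing $K_0$ pointwise. Their fixed field $F$ is infinite and definable, and $[K:F]\geq d+1$. So $F^{d+1}$ embeds definably in $K$, contradicting Fact~\ref{F:rank}.
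\end{proof}

\subsection{Rings from bi-additive maps}

Interpreting a ring of scalars in a bilinear map is a classical technique; see \cite{Mya}. We need a version that is uniform and assumes no non-degeneracy.

\begin{lemma}\label{L:adjoint}
For every definable family of bi-additive maps in $M$, there is a definable family of commutative rings with the following property. Let $\beta:V\times W\to U$ be in the first family, and let $v_0\in V$ and $w_0\in W$. Let $\sigma$ and $\tau$ be automorphisms of finite order of $V$ and $W$ such that
\[
\beta(\sigma v,w)=\beta(v,\tau w)\quad\text{for all }v,w.
\]
Then there are a ring $\Lambda$ in the second family and an element $s\in\Lambda$ such that, for all $f\in\Zz[X]$,
\[
f(\sigma)=0\implies f(s)=0\implies\beta(f(\sigma)v_0,w_0)=0.
\]
\end{lemma}

\begin{proof}
Write $\perp$ for annihilators with respect to $\beta$. Put
\[
W_0=\{\sigma^iv_0:i\in\Zz\}^\perp,\qquad V_0=\{\tau^iw_0:i\in\Zz\}^\perp.
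\]
By Baldwin--Saxl, $W_0=\{v_1,\dots,v_k\}^\perp$ and $V_0=\{w_1,\dots,w_k\}^\perp$, where the $v_i$ and $w_i$ lie in the respective orbits and $k$ depends only on the family. Let
\[
\bar V=W_0^\perp/(W_0^\perp\cap V_0),\qquad \bar W=V_0^\perp/(V_0^\perp\cap W_0).
\]
Then $\beta$ induces a map $\bar V\times\bar W\to U$, and $\sigma,\tau$ induce automorphisms of $\bar V,\bar W$. The $v_i$ define elements of $\bar V$ and the $w_i$ define elements of $\bar W$. An element of $\bar V$ is determined by its pairings with $w_1,\dots,w_k$.

Let $\Lambda_0$ be the ring of endomorphisms $\lambda$ of $\bar V$ such that
\begin{equation}\label{eq:adj}
\forall w\in\bar W\ \exists w'\in\bar W\ \forall v\in\bar V\quad \beta(\lambda v,w)=\beta(v,w').
\end{equation}
Such a $\lambda$ is defined by the equations $\beta(\lambda v,w_i)=\beta(v,w_i')$, for a suitable tuple $(w_1',\dots,w_k')$. Conversely, it is a first-order condition on a tuple that these equations define an endomorphism satisfying \eqref{eq:adj}. So $\Lambda_0$ is uniformly definable.

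The map $s$ induced by $\sigma$ lies in $\Lambda_0$. Let $\Lambda$ be the center of the centralizer of $s$ in $\Lambda_0$. The first implication is clear. The second holds because $f(s)=0$ gives $f(\sigma)v_0\in V_0$.
\end{proof}

\section{Triangular actions}\label{S:triangular}

\begin{proposition}\label{P:rigid}
In $\Mm$, let a definable group $G$ act on $A$, and let $H$ be a definable abelian normal subgroup of $G$. If $g\in G^0$ and $h\in H$, then $[g,h]-1$ is a nilpotent endomorphism of $A$.
\end{proposition}

\begin{proof}
The group $G$ acts on $R=\Zz[H]$ by conjugation and preserves $\Ann(A)$. Let $\pp$ be a prime minimal over $\Ann(A)$, and let $\chi:H\to(R/\pp)^\times$ be the natural map. It suffices to show, for each such $\pp$, that $G^0$ is contained in the subgroup
\[
C=\{g\in G:\chi(ghg^{-1})=\chi(h)\text{ for all }h\in H\}.
\]
By Lemma~\ref{L:primes}(1), $\pp$ is associated, so $C$ and $\ker\chi$ are definable in $\Mm^{\Sh}$. By Fact~\ref{F:groups}(2), it suffices to show that $C$ has finite index.

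Suppose first that $\chi(H)$ is finite. Then $\ker\chi$ is definable, and the intersection $H_0$ of its $G$-conjugates has finite index in $H$. The kernel of the action of $G$ on $H/H_0$ has finite index in $G$ and lies in $C$.

Now suppose that $\chi(H)$ is infinite. The $G$-conjugates of $\pp$ form an antichain, so the stabilizer $G_1$ of $\pp$ has finite index by Lemma~\ref{L:primes}(3). The prime $\pp$ need not be good, so we pass to an extension. Choose $M'\succ\Mm$ and $c\in A(M')$ with $\Ann_R(c)=\pp$, and put $R'=\Zz[H(M')]$. Let $\mathcal P$ be the set of primes $\qq$ of $R'$ that are good with respect to $M'$ and satisfy $\qq\cap R=\pp$.

The ideal $\Ann_{R'}(c)$ is disjoint from the multiplicative set $R\setminus\pp$. Hence so is some prime minimal over it, and this prime belongs to $\mathcal P$. By Lemma~\ref{L:primes}(2) and Zorn's lemma, $\mathcal P$ has maximal elements. By Lemma~\ref{L:primes}(3), it has at most $n$ of them. They are permuted by $G_1$, so a subgroup $G_2$ of finite index in $G_1$ preserves some $\qq\in\mathcal P$.

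By Proposition~\ref{P:field}, the field $K_\qq$ is definable in the dp-finite structure $(M')^{\Sh}$. Each $g\in G_2$ induces the automorphism $y/t\mapsto gyg^{-1}/gtg^{-1}$ of $K_\qq$, and these automorphisms belong to one definable family. By Lemma~\ref{L:aut}, a subgroup of finite index in $G_2$ acts trivially on $K_\qq$. Since $R/\pp$ embeds in $K_\qq$, this subgroup lies in $C$.
\end{proof}

Call an action of $G$ on $A$ \emph{triangular} if some definable subgroup $G_1$ of finite index preserves a definable series of $A$ on whose factors $G_1'$ acts trivially. To prove that an action is triangular, we may pass to a definable subgroup of finite index, then to the factors of a definable invariant series, and then divide by the kernel of the action.

\begin{theorem}\label{T:kolchin}
In $\Mm$, every action of a definable solvable group $G$ on a definable abelian group $A$ is triangular.
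\end{theorem}

\begin{proof}
Suppose first that $G$ is nilpotent of class at most $2$. For $x\in G$, the center of $C_G(x)$ is a definable abelian subgroup containing $x$ and $G'$, so it is normal. By Proposition~\ref{P:rigid}, the endomorphisms $[g,x]-1$, for $g\in G^0$ and $x\in G$, are nilpotent. They commute, so Corollary~\ref{C:series} and Remark~\ref{R:series} show that the action is triangular.

Next suppose that $G$ is metabelian. Let $H\geq G'$ be a definable abelian normal subgroup. By Proposition~\ref{P:rigid}, Corollary~\ref{C:series} applies to the family $[g,h]-1$ with $h\in H$. We obtain a definable $G_1$ of finite index and a definable $G$-invariant series on whose factors $[G_1,H]$ acts trivially. On each factor, $G_1$ acts through a group of class at most $2$, and the first case applies.

Finally, let $G$ have derived length $d\geq3$, and use induction on $d$. Applying Lemma~\ref{L:derived}(1) twice gives a definable metabelian normal subgroup $L\geq G^{(d-2)}$. By the second case, there are $m$ and a definable $L_0$ of finite index in $L$ such that all products of $m$ endomorphisms $[x,y]-1$, with $x,y\in L_0$, vanish. By Baldwin--Saxl, we may take $L_0$ normal in $G$. Remark~\ref{R:series} then gives a definable $G$-invariant series on whose factors $L_0'$ acts trivially.

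By Lemma~\ref{L:derived}(2) applied to $G/L_0$, there is a definable $G_1$ of finite index with $G_1^{(d-2)}\leq L_0$. So $G_1$ acts on each factor through a group of derived length at most $d-1$.
\end{proof}

\begin{theorem}\label{T:malcev}
A solvable group $G$ definable in $M$ has a definable subgroup of finite index whose derived subgroup is nilpotent.
\end{theorem}

\begin{proof}
Name the parameters defining $G$ and pass to $\Mm\succ M$. Take a series of definable normal subgroups with abelian factors, and apply Theorem~\ref{T:kolchin} to the conjugation action on each factor. This gives a definable $G_1$ of finite index and a $G_1$-invariant refinement of the series whose factors are centralized by $G_1'$. Intersecting it with $G_1'$ gives a central series of $G_1'$. We may shrink $G_1$ to be $\emptyset$-definable, and then $G_1(M)$ is as required.
\end{proof}

For subgroups that are not definable, we use externally definable envelopes, as in \cite{Mil}.

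\begin{corollary}\label{C:subgroups}
Every solvable subgroup $S$ of a group $G$ definable in $M$ is nilpotent-by-abelian-by-finite.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:malcev}, it suffices to place $S$ inside a solvable group definable in a dp-finite expansion of $M$. Use induction on the derived length $d\geq1$ of $S$.

By Baldwin--Saxl, the centralizer of any finite set is the centralizer of a tuple of fixed length. By compactness, the centralizer of an arbitrary set is therefore externally definable. So the center $B$ of $C_G(S^{(d-1)})$ is definable in $M^{\Sh}$. It is abelian, contains $S^{(d-1)}$ and is normalized by $S$. If $d=1$ we are done. Otherwise apply the induction hypothesis, in $M^{\Sh}$, to $SB/B\leq N_G(B)/B$.
\end{proof}

\section{Proof of the main theorem}\label{S:main}

\subsection{Finding a good prime}

\begin{proposition}\label{P:exists}
Let $G$ be a solvable group definable in $\Mm$, with no definable nilpotent subgroup of finite index. Then there are a definable action of an abelian group $H$ on an abelian group $A$, an element $a\in A$, and a good prime minimal over $\Ann(a)$.
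\end{proposition}

\begin{proof}
Suppose not. As in the proof of Theorem~\ref{T:malcev}, a definable subgroup $G_1$ of finite index preserves a definable series of $G$ with abelian factors, and acts on each factor $A$ through an abelian quotient $H$.

Let $a\in A$, and let $\pp$ be minimal over $\Ann(a)$. Then $\pp$ is associated but not good, so the kernel of $H\to(R/\pp)^\times$ has finite index. This kernel is externally definable, so it contains $H^0$. Hence, for $h\in H^0$, the element $h-1$ lies in the radical of $\Ann(a)$.

Apply Corollary~\ref{C:series} and Remark~\ref{R:series} to the family $h-1$, for each factor $A$. Some definable subgroup $G_2$ of finite index in $G_1$ then centralizes all factors of a refinement of the series. So $G_2$ is nilpotent, a contradiction.
\end{proof}

Together with Proposition~\ref{P:field}, this already gives an infinite field in $\Mm^{\Sh}$. It remains to find one in $\Mm$.

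\subsection{Removing the external parameters}

Fix $H$, $A$, $R$ and $n$ as in Section~\ref{S:fields}, now in $\Mm$. \textbf{In this subsection we assume that $\Mm$ interprets no infinite field.}

Let $\ell$ be a prime number, let $y=(y_j)_{j\in\Zz/\ell\Zz}$ be a tuple from $R$, and put $t=y_0$. Call $c\in A$ \emph{admissible} for $y$ if it is killed by the elements
\begin{equation}\label{eq:rel}
\sum_j y_j\qquad\text{and}\qquad y_iy_j-ty_{i+j}\quad(i,j\in\Zz/\ell\Zz).
\end{equation}
Informally, $y_j/t$ acts on $c$ as the $j$th power of a primitive $\ell$th root of unity. If $c$ is admissible, then so is every element of $Rc$. For $L\leq H$, we write $(L-1)^mc=0$ when $(h_1-1)\cdots(h_m-1)c=0$ for all $h_1,\dots,h_m\in L$.

\begin{lemma}\label{L:square}
For every $k$ there is $\ell_0$ with the following property. Suppose that $\ell>\ell_0$, that all $y_j$ lie in $R_k$, and that $c$ is admissible. If $L\leq H$ and $(L-1)^2c=0$, then $t^3Lc$ is finite.
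\end{lemma}

\begin{proof}
Suppose $t^3Lc$ is infinite. We will bound $\ell$ in terms of $k$. Below, ``uniformly'' means by formulas that depend only on $k$ and on the action of $H$ on $A$.

We first make $L$ uniformly definable. For $F\subseteq H$, let $F^\perp$ be the intersection of the stabilizers in $H$ of the elements $(h-1)c$ with $h\in F$. If $F\subseteq L$ is finite, then $L_F=F^\perp\cap F^{\perp\perp}$ is a subgroup containing $F$, and $(L_F-1)^2c=0$. By Baldwin--Saxl, $L_F$ is uniformly definable. By saturation, some group $L$ in this definable family still has $(L-1)^2c=0$ and $t^3Lc$ infinite. We use this $L$ from now on.

Let $\bar R=R/\Ann(c)$, which embeds in $A$ by $r\mapsto rc$. The image $P$ of $\{h-1:h\in L\}$ in $\bar R$ is an additive subgroup. Put $V^*=\sum_jy_jP$. By Lemma~\ref{L:breadth}, a sum $V'$ of at most $n$ of the groups $y_jP$ has finite index in $V^*$. The group $V'$ is uniformly definable, and its elements have representatives in $R_{2kn}$. Let
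\[
W'=\{x\in A: rx=0\text{ for all }r\in R_{6k^2n}\cap\Ann(c)\}.
\]
This is a uniformly definable $R$-submodule of $A$ containing $c$.

Let $E$ be either $\bar R$ or $A$. Define $\theta:E\to E^{\Zz/\ell\Zz}$ by $\theta(e)=(y_ie)_i$, and let $\zeta$ be the shift $(e_i)_i\mapsto(e_{i+1})_i$. For a subgroup $E'\leq E$, put
\[
E'^{\,\flat}=\{e\in E':\forall j\ \exists e'\in E'\ \forall i\ \ y_ie'=y_{i+j}e\}.
\]
Then $\theta(E'^{\,\flat})=\bigcap_j\zeta^{-j}\theta(E')$, and this group is $\zeta$-invariant. Define
\[
V=V'^{\,\flat}/(V'^{\,\flat}\cap\ker\theta),\qquad W=W'^{\,\flat}/(W'^{\,\flat}\cap\ker\theta).
\]
The quantifiers over $i$ and $j$, including the one in $\ker\theta$, express finite intersections of uniformly definable subgroups. So Baldwin--Saxl shows that $V$ and $W$ are uniformly definable, independently of $\ell$.

Through $\theta$, the shift induces automorphisms $\sigma$ of $V$ and $\tau$ of $W$, of order dividing $\ell$. Since $\sum_jy_j=0$ in $\bar R$, we have $\Phi_\ell(\sigma)=0$, where $\Phi_\ell=1+X+\dots+X^{\ell-1}$.

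Define $\beta:V\times W\to A$ by $\beta(v,w)=tvw$, using a representative of $v$ in $R_{2kn}$. By the choice of $W'$, the equations $v+v'=v''$, $tv=0$ and $tv'=y_1v$ in $\bar R$, for elements of $V'$, remain true as equations between operators on $W'$. Hence $\beta$ is well defined and bi-additive, and
\[
\beta(\sigma v,w)=y_1vw=v(y_1w)=\beta(v,\tau w).
\]

We check that $\beta\neq0$. By \eqref{eq:rel}, the element $w_0=tc$ lies in $W'^{\,\flat}$, as witnessed by $e'=y_jc$. Again by \eqref{eq:rel}, the group $\theta(V^*)$ is $\zeta$-invariant. Its subgroup $\theta(V')$ has finite index, so $V'^{\,\flat}$ has finite index in $V^*$. Now $t^2V^*c\supseteq t^3Pc$ is infinite. Thus $\beta(v_0,w_0)=t^2v_0c\ne0$ for some $v_0\in V$.

By Lemma~\ref{L:adjoint}, there is a uniformly definable non-zero commutative ring $\Lambda$ containing a root of $\Phi_\ell$. A field containing a root of $\Phi_\ell$ has at least $\ell$ elements, so $|\Lambda/J(\Lambda)|\geq\ell$, where $J(\Lambda)$ is the Jacobson radical. On the other hand, $\Lambda/J(\Lambda)$ is finite for every definable commutative ring $\Lambda$, by Fact~\ref{F:semilocal} and our standing assumption. By saturation, its size is bounded in each definable family. This bounds $\ell$.
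\end{proof}

\begin{lemma}\label{L:unipotent}
Let $\ell$ and $y$ be as in Lemma~\ref{L:square}, and let $c$ be admissible. If $L\leq H$ is definable and $(L-1)^mc=0$, then $t^{3(m-1)}Lc$ is finite.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. Let $m\geq2$ and $e=3(m-2)$. By induction, the $L$-orbit of $t^e(h-1)c$ is finite for each $h\in L$. By saturation, these orbits have bounded size. By Baldwin--Saxl, a subgroup $L_1$ of finite index in $L$ fixes all of these elements. Then $(L_1-1)^2t^ec=0$, so $t^{e+3}L_1c$ is finite by Lemma~\ref{L:square}. Hence $t^{e+3}Lc$ is finite.
\end{proof}

\begin{proposition}\label{P:descent}
Let $\pp$ be a good prime. Then $K_\pp$ contains a primitive $\ell$th root of unity for only finitely many primes $\ell$.
\end{proposition}

\begin{proof}
Take $k$ from Proposition~\ref{P:field}(1), and $\ell_0$ from Lemma~\ref{L:square}. Suppose $K_\pp$ contains a primitive $\ell$th root of unity $\xi$, where $\ell>\ell_0$ is prime. Write $\xi^j=y_j/t$, with $y_j\in R_k$ and $t=y_0\notin\pp$. The elements \eqref{eq:rel} then lie in $\pp$.

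Choose $g_0,g_1,\ldots\in H$ distinct modulo $\pp$. For each $s\in R\setminus\pp$, applying Proposition~\ref{P:field}(1) to $1/s$ gives $s'\in R_k\setminus\pp$ and $r_s\in R$ with $s'-r_ss\in\pp$. Let $S\subseteq R\setminus\pp$ be a countable multiplicative set that contains $t$ and all $g_i-g_j$ with $i\ne j$, and is closed under $s\mapsto s'$. By \eqref{eq:ass} and saturation, there is $c\in A$ such that:
\begin{itemize}
\item $c$ is admissible for $y$;
\item $s'c=r_ssc$ for all $s\in S$;
\item no element of $S$ kills $c$.
\end{itemize}
Put
\[
\nn=\{\delta\in R: s\delta^mc=0\text{ for some }s\in S\text{ and some }m\geq1\}.
\]
We first bound the exponent $m$, and then use the bound to find a definable prime.

\begin{claim}\label{C:exponent}
If $\delta\in\nn$, then $s\delta^nc=0$ for some $s\in S$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not. Choose $b\in Sc$ and $m\geq1$ with $\delta^mb=0$. No element of $S$ kills $\delta^nb$. Put $e=3(m-1)$. We begin with the following observation:
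\begin{equation}\label{eq:finite}
\text{if $b'\in Rb$ and $X=\{h\in H:(h-1)b'\in\delta R_jb'\}$, then $t^eXb'$ is finite.}
\end{equation}
To see this, choose $l$ such that $h-1-\delta r\in R_l$ for all $h\in H$ and $r\in R_j$. Let $B$ be the definable $R$-submodule of $A$ killed by $R_l\cap\Ann(b')$, and put $B_i=B\cap\ker\delta^i$. Let $L$ be the definable subgroup of $H$ acting trivially on $B_{i+1}/B_i$ for all $i<m$. For $h\in X$, the element $h-1$ acts on $B$ as a multiple of $\delta$, so $X\subseteq L$. Since $b'\in B_m$, we have $(L-1)^mb'=0$. Now Lemma~\ref{L:unipotent} gives \eqref{eq:finite}.

Put $b_i=t^{ei}\delta^ib$ and $b^*=t^eb_n$. Consider the map
\[
f:H^{n+1}\to A,\qquad f(h_0,\dots,h_n)=\sum_{i=0}^n\delta^ih_ib.
\]
We show that the tuple $(h_0b^*,\dots,h_nb^*)$ takes finitely many values on each fiber of $f$. Otherwise, let $Y$ be an infinite subset of a fiber on which these tuples are pairwise distinct. For $i=0,\dots,n$ in turn, we shrink $Y$ to an infinite set on which $t^eh_ib_i$ is constant.

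Suppose this has been done for all indices below $i$, and let $\bar h,\bar h'\in Y$. Multiply the equation $f(\bar h)=f(\bar h')$ by $t^{ei}$. The terms with index below $i$ cancel, leaving
\[
(h_i-h_i')b_i=-\delta\sum_{l>i}\delta^{l-i-1}(h_l-h_l')b_i.
\]
Hence $(h_i{h_i'}^{-1}-1)b_i\in\delta R_jb_i$, for some $j$ depending only on $\delta$ and $n$. Fixing $\bar h'$ and applying \eqref{eq:finite}, we see that $t^eh_ib_i$ takes finitely many values on $Y$. So we can shrink $Y$ as required.

Since $b^*\in Rt^eb_i$ for every $i$, all the $h_ib^*$ are constant on the final set $Y$. This is a contradiction.

We have obtained a definable relation, taking each point to a finite set, from a subset of $A$ onto $(Hb^*)^{n+1}$. The orbit $Hb^*$ is infinite, because no $g_i-g_j$ with $i\neq j$ kills $b^*$. Fact~\ref{F:rank} gives $\dpr(A)\geq n+1$, which is impossible.
\end{proof}

Enumerate $S$ as $s_1,s_2,\ldots$. The ideal $\nn$ is the increasing union of the definable sets
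\[
Z_i=\{\delta\in R_i:s_1\cdots s_i\delta^ic=0\}.
\]
Fix $i$. By the claim and compactness, a single $s\in S$ satisfies $s\delta^nc=0$ for all $\delta\in Z_i$. The same then holds for $s'$, which lies in $S\cap R_k$ and hence outside $\nn$. By saturation, there is therefore $z\in R_k\setminus\nn$ with $z\delta^nc=0$ for all $\delta\in\nn$.

The ideal $\nn$ is the intersection of those primes minimal over $\Ann(c)$ that are disjoint from $S$. These primes are good, so by Lemma~\ref{L:primes}(3) there are finitely many, say $\qq_1,\dots,\qq_d$. We may assume $z\notin\qq_1$. Choose $u\in\bigcap_{i>1}\qq_i\setminus\qq_1$. For $r\in R$,
\[
r\in\qq_1\iff ruz\in\nn\iff z(ruz)^nc=0,
\]
where the last condition implies the middle one because it gives $(ruz)^{n+1}c=0$. So every $\qq_1\cap R_j$ is definable in $\Mm$. By Proposition~\ref{P:field}(3), $\Mm$ interprets the infinite field $K_{\qq_1}$, contrary to our standing assumption.
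\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{T:main}
Let $G$ be a solvable group definable in $M$, and let $\Mm\succ M$ be sufficiently saturated. At least one of the following holds:
\begin{enumerate}
\item $G$ has a definable nilpotent subgroup of finite index whose derived subgroup has finite exponent.
\item $M$ interprets an infinite field.
\item $\Mm^{\Sh}$ interprets a $p$CF-like field.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that (2) and (3) fail. Then $\Mm$ interprets no infinite field. Indeed, otherwise some definable family in $M$ would contain arbitrarily large finite fields. An ultrapower of $M$ would then interpret a pseudofinite field, contradicting NIP \cite{Dur}.

\begin{claim}\label{C:nilpotent}
Every solvable group definable in $\Mm$ has a definable nilpotent subgroup of finite index.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise Proposition~\ref{P:exists} gives $H$, $A$, $a$ and a good prime $\pp$ minimal over $\Ann(a)$. By Proposition~\ref{P:field}, the field $K_\pp$ is interpretable in $\Mm^{\Sh}$. So it is dp-finite and not $p$CF-like.

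Let $\tilde H=H\times\langle\iota\rangle$ act on $A^2$, where $H$ acts diagonally and $\iota(x,x')=(-x',x)$. Then
\[
\Zz[\tilde H]/\Ann((a,0))\cong(R/\Ann(a))[X]/(X^2+1).
\]
Choose a prime $\tilde\pp$ lying over $\pp$ in this integral extension. By incomparability, $\tilde\pp$ is minimal over $\Ann((a,0))$, so it is good. The field $K_{\tilde\pp}$ contains $K_\pp(\sqrt{-1})$. Now Lemma~\ref{L:roots} contradicts Proposition~\ref{P:descent}.
\end{proof}

Let $G_1$ be a nilpotent subgroup of finite index in $G(\Mm)$, which we may take to be definable over $M$. Write $Z_i$ and $\gamma_i$ for the terms of its upper and lower central series. Commutation gives a definable bi-additive map of abelian groups
\[
Z_2/Z_1\times G_1/C_{G_1}(Z_2)\longrightarrow Z_1.
\]
Suppose that some value of this map has infinite order. Lemma~\ref{L:adjoint}, with $\sigma$ and $\tau$ the identity, gives a definable commutative ring $\Lambda$ of characteristic $0$. By Fact~\ref{F:semilocal}, some prime number $\ell$ is a unit of $\Lambda$. The definable metabelian group $\Lambda\rtimes\Lambda^\times$ then contains $\Zz[1/\ell]\rtimes\langle\ell\rangle$, which is not nilpotent-by-finite. This contradicts Claim~\ref{C:nilpotent}.

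So all values have finite order, and by saturation they have a common exponent $e$. Thus $Z_2/Z_1$ has exponent dividing $e$. For $i\geq2$, the group $Z_{i+1}/Z_i$ embeds in $\operatorname{Hom}(G_1,Z_i/Z_{i-1})$, so it too has exponent dividing $e$. Hence $G_1/Z_1$ has some finite exponent $e'$.

For $i\geq2$, the abelian group $\gamma_i/\gamma_{i+1}$ is generated by commutators $[x,g]$ with $x\in\gamma_{i-1}$ and $g\in G_1$. These satisfy $[x,g]^{e'}\equiv[x,g^{e'}]=1$ modulo $\gamma_{i+1}$. It follows that $G_1'$ has finite exponent, and $G_1(M)$ witnesses (1).
\end{proof}

\section{Remarks on the hypotheses}

When a minimal subgroup does exist, the $p$-adic exception disappears and Zilber's theorem holds in its classical form.

\begin{proposition}
In $\Mm$, let an infinite definable abelian group $H$ act faithfully on a definable abelian group $A$. Suppose $A$ has no infinite proper definable $H$-invariant subgroup. Then there is a definable field $K$ such that $A$ is definably a one-dimensional $K$-vector space on which $H$ acts by scalars.
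\end{proposition}

\begin{proof}
Let $r\in R$ act non-trivially. As $A$ is infinite, minimality shows that $r$ is surjective with finite kernel. This kernel is $H$-invariant, so $H^0$ fixes it pointwise.

Fix $1\neq h\in H^0$. Applying these remarks to $r^m$ and to $h-1$ gives $|\ker r|^m\leq|\ker(h-1)|<\infty$ for all $m$. So $r$ is bijective.

Thus $\pp=\Ann(A)$ is prime, and it equals $\Ann(a)$ for every $a\neq0$. It is good, and every $\pp\cap R_j$ is definable. By Proposition~\ref{P:field}, the field $K_\pp$ is definable and acts definably on $A$. Minimality gives $A=K_\pp a$.
\end{proof}

The exception also disappears for stable $G$, since externally definable sets are then definable. So a stable solvable dp-finite group that is not nilpotent-by-finite interprets an infinite field.

Finally, finite dp-rank cannot be replaced by NIP, or even by stability, in either half of the main theorem. Free solvable groups of every derived length embed in $\omega$-stable solvable groups \cite{MR}, so Theorem~\ref{T:malcev} fails for stable groups. There are also stable pseudofinite solvable groups that are not nilpotent-by-finite \cite{MT}. They interpret no infinite field, by the argument of Example~\ref{E:padic}, so Theorem~\ref{T:main} fails for them.

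\end{document}
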